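\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}

\def\Z{{\bf Z}}\def\Q{{\bf Q}}\def\C{{\bf C}}
\def\P{{\bf P}}\def\A{{\bf A}}\def\F{{\bf F}}
\def\cO{\mathscr O}\def\cS{\mathscr S}\def\cP{\mathscr P}
\def\cZ{\mathscr Z}\def\cX{\mathscr X}\def\cM{\mathscr M}
\def\cN{\mathscr N}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\CGr}{CGr}
\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\NS}{NS}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Sym}{\mathsf S}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{remark}
\newtheorem{defi}[lemm]{Definition}
\newenvironment{aenumerate}
 {\begin{enumerate}[label={\textup{(\alph*)}}]}{\end{enumerate}}

\begin{document}

\title{Rational Gushel--Mukai fourfolds of discriminant 18}
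\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth Gushel--Mukai fourfold of discriminant~$18$ with an
associated K3 surface is rational. This gives infinitely many codimension~$2$
families of rational Gushel--Mukai fourfolds. We also find infinitely many
codimension~$2$ families whose very general members have no associated K3
surface and are birational to smooth cubic fourfolds.
\end{abstract}

\maketitle

\section{Introduction}

A Gushel--Mukai (GM) fourfold is a smooth dimensionally transverse intersection
\[
X=\CGr(2,V_5)\cap\P^8\cap Q
\]
of the cone over the Grassmannian $\Gr(2,V_5)$ with a linear space and a
quadric. Debarre and Kuznetsov have described the periods of these fourfolds
and the linear spaces and quadrics that they contain \cite{DK1,DK2,DK3}. One of
the main questions about them is which ones are rational.

The known answers involve special surfaces. For example, by
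\cite[Theorem~7.2]{DK3}, only special GM fourfolds contain a quadric surface
whose span is not contained in $\CGr(2,V_5)$, and these fourfolds are rational
\cite{DIM}. Here we start from a Veronese surface.

The classes coming from $\Gr(2,V_5)$ span a sublattice of rank~$2$ of
$H^4(X,\Z)$, whose orthogonal complement is denoted by $H^4(X,\Z)_{00}$. One says
that $X$ has {\sf discriminant~$d$} if this sublattice is contained in a
primitive lattice of Hodge classes of rank~$3$ and discriminant~$d$. This is a
divisorial condition on the moduli space. We say that $X$ has an
{\sf associated K3 surface} if its transcendental lattice is, up to sign and
Tate twist, Hodge isometric to that of a K3 surface. This holds in particular
when the Kuznetsov component of $X$ is the derived category of a K3 surface
(see \cite{P}).

\begin{theo}\label{thm:main}
Every smooth GM fourfold of discriminant~$18$ with an associated K3 surface is
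rational.
\end{theo}

There is no generality assumption. We deduce the theorem from the following
numerical statement. If $X$ has discriminant~$18$, the corresponding lattice of
rank~$3$ meets $H^4(X,\Z)_{00}$ in the multiples of a class $\sigma$ of
square~$18$.

\begin{theo}\label{thm:num}
Let $X$ be a smooth GM fourfold of discriminant~$18$.
\begin{aenumerate}
\item If there is a Hodge class $a\in H^4(X,\Z)_{00}$ with
$a^2\not\equiv0\pmod3$, then $X$ is rational.
\item If there is no such class, but there is a Hodge class
$a\in H^4(X,\Z)_{00}$ with $a\cdot\sigma\not\equiv0\pmod9$, then $X$ is
birational to a smooth cubic fourfold.
\end{aenumerate}
\end{theo}

Both theorems are proved in Section~\ref{sec:proof}. Each case occurs on
infinitely many loci of codimension~$2$, whose union is dense in the locus of
discriminant~$18$ (Corollary~\ref{cor:dense}).

GM fourfolds of discriminant~$10$ or~$20$ are rational \cite{DIM,HS}, and
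further rational examples can be found in \cite{St}. On the other hand, a very
general GM fourfold is irrational \cite{BMP}, and so is a very general member of
infinitely many special divisors \cite{F}. For cubic fourfolds, it was announced
in \cite{OAI} that an associated K3 surface does not imply rationality, so one
should not expect Theorem~\ref{thm:main} to hold for all discriminants. We do
not prove its converse, and we do not decide whether a very general GM fourfold
of discriminant~$18$ is rational.

\subsection{General approach}

If a general GM fourfold containing a Veronese surface is projected from the
span of this surface, it becomes a fibration in sextic del Pezzo surfaces over
$\P^2$. The birational class of the generic fiber is determined by a double
cover $S\to\P^2$ and a Brauer class $\beta$ of order~$3$ on $S$. We show that
$S$ is a general K3 surface of degree~$2$.

When $S$ has Picard rank~$1$, there are three types of Brauer classes of
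order~$3$ \cite{MSTV}. The type is the square modulo~$3$ of a primitive
cohomology class $t$ that represents $\beta$. Each type comes from a family of
del Pezzo fibrations:
\[
\begin{array}{c|l}
t^2\bmod3&\text{total space of the fibration}\\\hline
0&\text{a cubic fourfold blown up along an elliptic ruled surface}\\
1&\text{a quadric blown up along a birational model of a K3 surface}\\
2&\text{a GM fourfold blown up along a Veronese surface.}
\end{array}
\]
The first family was constructed in \cite{AHTV}. We extract the second from the
geometry of the group $G_2$ studied in \cite{Mu,KR}. The third seems to be new.

When the Picard rank of $S$ goes up, adding a divisor class to $t$ does not
change $\beta$, but it may change the type. In this way, special GM fourfolds
become birational to quadrics or to cubics. In one case, we pass to a cubic and
then use a second del Pezzo fibration on it.

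\subsection{More details}

The fibrations are only constructed on general members of the three families,
and the fourfolds that interest us are special. We therefore work with
one-parameter families and with the specialization map of Kontsevich and
Tschinkel \cite{KT}. We prove that this map can be computed locally for the
Nisnevich topology on a model of the base $\P^2$. As a result, two del Pezzo
fibrations have the same specialization when their Brauer classes agree on the
limit K3 surface, even though their generic fibers need not be birational
(Theorem~\ref{thm:comp}).

Dense sets of rational cubic fourfolds were obtained from fibrations that
acquire a section in \cite{H1,AHTV,H3}. For Brauer classes of order~$2$, the
change of type under specialization was studied in \cite{GvG}. Singh \cite{Si}
used it to prove the rationality of cubic fourfolds containing a plane, by
comparing them with rational quadric bundles and with Verra fourfolds, which
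have two fibrations. Our argument follows the same plan for classes of
order~$3$.

All varieties are defined over $\C$ unless another field is specified.
Section~\ref{sec:prelim} collects facts on lattices and del Pezzo surfaces.
Section~\ref{sec:fib} contains two general results on del Pezzo fibrations. The
three families are described in Section~\ref{sec:fam} and the theorems are
proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

If $Z$ is a smooth projective fourfold with $h^{4,0}=0$ and $h^{3,1}=1$, we
denote by $T(Z)$ the orthogonal complement of the Hodge classes in
$H^4(Z,\Z)$ modulo torsion. We give it the \emph{opposite} of the intersection
form and view it as a Hodge structure of weight~$2$. The transcendental lattice
of a K3 surface $S$ is denoted by $T(S)$. We use the theory of discriminant
forms \cite{N} freely.

\subsection{Periods}\label{ss:periods}

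Let $X$ be a smooth GM fourfold. The Schubert classes $e_1=\sigma_{1,1}$ and
$e_2=\sigma_2-\sigma_{1,1}$ satisfy $e_1^2=e_2^2=2$ and $e_1\cdot e_2=0$. The
lattice $H^4(X,\Z)_{00}$ is even, of signature $(20,2)$ and determinant~$4$. We
need the following results (see also the survey \cite{D}).
\begin{enumerate}[label={\textup{(P\arabic*)}}]
\item\label{P1} The local period map is a submersion
\cite[Theorem~4.4]{DIM}.
\item\label{P2} No smooth GM fourfold has discriminant~$2$
(\cite[Section~5]{DK2} and \cite{O2}).
\item\label{P3} Two smooth GM fourfolds whose lattices $H^4(-,\Z)_{00}$ are
Hodge isometric are birational. Indeed, their associated Lagrangians are
isomorphic or dual (\cite[Section~5]{DK2} and \cite{O1}), and
\cite[Section~4]{DK1} applies.
\end{enumerate}

Assume that $X$ has discriminant~$18$ and let $N$ be the corresponding lattice
of rank~$3$. It has a basis $(e_1,e_2,w)$ with $w\cdot e_i\in\{0,1\}$, and
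$18=4w^2-2\,w\cdot(e_1+e_2)$. Up to exchanging $e_1$ and $e_2$, we get
$w\cdot e_1=1$, $w\cdot e_2=0$, and $w^2=5$. Thus $\sigma=2w-e_1$. The
discriminant group of $N$ is $\Z/2\times\Z/9$, and the $3$-part of its
discriminant form is that of $\langle18\rangle$.

For a cubic fourfold of discriminant~$18$, the analogous lattice is
$\langle3\rangle\oplus\langle6\rangle$, where the first summand is generated by
the square of the hyperplane class \cite{H2}.

\begin{lemm}\label{lem:torelli}
Let $Z$ and $Z'$ be two smooth GM fourfolds or two smooth cubic fourfolds. If
$T(Z)$ and $T(Z')$ are Hodge isometric, of rank~$21$ and discriminant~$18$, then
$Z$ and $Z'$ are birational.
\end{lemm}

\begin{proof}
The lattices of Hodge classes are those just described. The only isometries of
the discriminant form of $N$ are $\pm1$. In the GM case, the given isometry
therefore extends to a Hodge isometry $H^4(Z,\Z)\simeq H^4(Z',\Z)$ that
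preserves $\Z e_1\oplus\Z e_2$, and we apply \ref{P3}.

The discriminant form of $\langle3\rangle\oplus\langle6\rangle$ has four
isometries, all induced by changes of signs on the two summands. In the cubic
case, the given isometry or its opposite therefore extends to a Hodge isometry
that preserves the square of the hyperplane class. We conclude by the Torelli
theorem \cite{V}.
\end{proof}

\begin{lemm}\label{lem:k3}
Let $X$ be a smooth GM fourfold. If $T(X)$ has a primitive embedding in the K3
lattice, there is a Hodge class $a\in H^4(X,\Z)_{00}$ with
$a^2\not\equiv0\pmod3$.
\end{lemm}

\begin{proof}
Let $\Lambda_1$ be $H^4(X,\Z)_{00}$ with the opposite form and let $\Lambda_2$ be
the K3 lattice. Denote reduction modulo~$3$ by a bar. The spaces $\bar\Lambda_1$
and $\bar\Lambda_2$ are nondegenerate of dimension~$22$ and both contain
$\bar T=T(X)/3T(X)$.

If the conclusion fails, the orthogonal complement of $\bar T$ in $\bar\Lambda_1$
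is totally isotropic, so it is the radical of $\bar T$. For dimension reasons,
the same holds in $\bar\Lambda_2$. Both spaces are then Witt equivalent to the
quotient of $\bar T$ by its radical, hence are isometric. This is absurd, because
their determinants are $1$ and $-1$.
\end{proof}

\subsection{Double planes}\label{ss:planes}

Let $L$ be the primitive lattice of a K3 surface of degree~$2$. It is the unique
even lattice of signature $(2,19)$ and discriminant~$2$. Its sublattices of
index~$3$ are the lattices
\[
\Gamma_t=\{x\in L\mid x\cdot t\equiv0\bmod3\},\qquad 0\ne t\in L/3L.
\]
We call $t^2\in\F_3$ the {\sf type} of $t$. If the type is $0$, the $3$-part of
the discriminant group of $\Gamma_t$ is $(\Z/3)^2$. If it is $i\in\{1,2\}$ and we
lift $t$ to $L\otimes\Z_3$, then $\Gamma_t\otimes\Z_3=t^\perp\oplus\Z_3\cdot3t$,
so the $3$-part of the discriminant form is that of $\langle9i\rangle$
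(cf.\ \cite{MSTV}). Comparing with Section~\ref{ss:periods}, we obtain the
following.

\begin{lemm}\label{lem:types}
If $\Gamma_t$ is isometric to the transcendental lattice of a cubic fourfold, of
a K3 surface, or of a GM fourfold, the type of $t$ is $0$, $1$, or $2$,
respectively.
\end{lemm}

Let $\cM$ be the moduli space of double planes $S$ branched along a smooth
sextic. A class $t\in L/3L\subset H^2(S,\mu_3)$ defines a Brauer class
$\beta_t$. If $S$ has Picard rank~$1$, then $\Br(S)=L_\Q/L^\vee$ and $\beta_t$ is
the class of $t/3$. By Eichler's criterion, the monodromy group acts
transitively on the nonzero classes of each type. The pairs $(S,\pm t)$ of
type~$i$ are therefore parameterized by an irreducible finite cover
$\cM_i\to\cM$.

\subsection{Sextic del Pezzo surfaces}

Let $D$ be a sextic del Pezzo surface over a field $k$ of characteristic zero.
Over $\bar k$, it has two classes $\tau,\tau'$ of twisted cubics, with
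$\tau^2=1$ and $\tau\cdot\tau'=2$, and three classes $f_1,f_2,f_3$ of conics. They
define \'etale $k$-algebras $k_2$ and $k_3$ of degrees $2$ and $3$. The
corresponding linear systems define classes $\beta\in\Br(k_2)[3]$ and
$\gamma\in\Br(k_3)[2]$. We recall the following facts from \cite{B} (see also
\cite[Section~3]{AHTV}).
\begin{itemize}
\item The data $(k_2,\beta,k_3,\gamma)$ determine $D$ up to isomorphism.
\item The involution of $k_2$ takes $\beta$ to $-\beta$, and $\beta$ vanishes
over $k_2\otimes k_3$.
\item Over $k_2$, the surface $D$ is birational to a Severi--Brauer surface of
class $\pm\beta$.
\item The surface $D$ is rational if and only if $\beta=\gamma=0$.
\end{itemize}
If $D$ has a $0$-cycle of degree~$3$, then $\gamma=0$. We then call $(k_2,\beta)$
the {\sf invariant} of $D$. The next lemma is essentially known (see \cite{KY}).

\begin{lemm}\label{lem:dp}
Let $D$ and $D'$ be sextic del Pezzo surfaces over $k$ with $0$-cycles of
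degree~$3$. If they have the same invariant, they are birational.
\end{lemm}

\begin{proof}
Let $k_3'$ be the cubic algebra of $D'$. Since $\beta$ vanishes over
$k_2\otimes k_3'$, the surface $D$ is rational over each factor of $k_3'$. We can
therefore embed $\Spec(k_3')$ in $D$ in general position. Its blowup is a smooth
cubic surface $Y$, with exceptional lines $l_1,l_2,l_3$ over $\bar k$.

The three lines of classes $-K_Y-f_i$ are disjoint. Contracting them gives a
sextic del Pezzo surface $D''$ over $k$ with a $0$-cycle of degree~$3$. Its
classes of conics are the $-K_Y-l_i$, so its cubic algebra is $k_3'$. The
orthogonal complement of these classes in its geometric Picard group is generated
by $\tau-\tau'$, so its quadratic algebra is $k_2$. Birational Severi--Brauer
varieties have classes that generate the same subgroup, hence
$\beta''=\pm\beta$. It follows that $D''\simeq D'$.
\end{proof}

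\section{Del Pezzo fibrations}\label{sec:fib}

In this section, we compute the transcendental lattice of a del Pezzo fibration
and study how its birational class specializes.

\begin{defi}
Let $S\to\P^2$ be a morphism of degree~$2$ over a field $F\supset\C$ and let
$\beta\in\Br(F(S))$. A {\sf model} of $(S,\beta)$ is a smooth projective fourfold
$Z$ over $F$ with a morphism $Z\to\P^2$ whose generic fiber is a sextic del Pezzo
surface with a $0$-cycle of degree~$3$ and invariant $(F(S),\beta)$.
\end{defi}

Models of $(S,0)$ exist (blow up $\P^1\times\P^1$ in a point of degree~$2$ over
$F(\P^2)$) and they are rational.

\subsection{The transcendental lattice}

In the next statement, we do not assume that $\beta$ is unramified.

\begin{prop}\label{prop:lattice}
Let $Z$ be a complex model of $(S,\beta)$, where $S$ is a K3 surface. Assume
$h^{3,1}(Z)=1$.
\begin{aenumerate}
\item There is a Hodge isometry $T(S)_\Q\simeq T(Z)_\Q$.
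\item If $T(Z)$ has rank~$21$ and discriminant~$18$, then $S$ has Picard
rank~$1$, one has $\beta=\beta_t$ for some $t\ne0$, and $T(Z)$ is Hodge isometric
to $\Gamma_t$.
\end{aenumerate}
\end{prop}

\begin{proof}
(a) Let $U\subset\P^2$ be a dense open subset over which $Z$ is smooth and $S$ is
\'etale. Let $Z'$ be a smooth projective compactification of $Z_U\times_US_U$,
with morphisms $p\colon Z'\to Z$ and $q\colon Z'\to S$, on which the covering
involution $\iota$ of $S$ acts. Let $\xi$ be a $\Q$-divisor on $Z'$ of class $\tau$
on the generic fiber of $q$. Define a morphism of Hodge structures by
\[
\Phi\colon T(S)_\Q\longrightarrow H^4(Z,\Q),\qquad
x\longmapsto p_*(\xi\cdot q^*x).
\]
The class $q^*x$ vanishes on a desingularization of any subvariety of $Z'$ that
does not dominate $S$. In particular, $\Phi$ does not depend on $\xi$. The
correspondence $p^*p_*-1-\iota^*$ is supported over $\P^2\smallsetminus U$, and
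$\iota$ acts by $-1$ on $T(S)$. Therefore,
\begin{equation}\label{eq:cyl}
\Phi(x)\cdot\Phi(y)
=\xi^2\cdot q^*(x\cdot y)+\xi\cdot\iota^*\xi\cdot q^*(x\cdot\iota^*y)
=(\tau^2-\tau\cdot\tau')\,x\cdot y=-x\cdot y.
\end{equation}
Thus $\Phi$ is injective. Its image is an irreducible Hodge structure that
contains $H^{3,1}(Z)$, so it is $T(Z)_\Q$.

(b) By (a), we have $T(S)=L$. Identify $T(Z)_\Q$ with $L_\Q$. For
$\alpha\in H^4(Z,\Z)$, define $\Psi(\alpha)\in L_\Q$ by
$\Psi(\alpha)\cdot y=\alpha\cdot\Phi(y)$. By Poincar\'e duality, the image of
$\Psi$ is $T(Z)^\vee$.

Let $P$ be a smooth projective variety with a morphism $g\colon P\to S$ whose
generic fiber is the Severi--Brauer surface $|\tau|$. All holomorphic $2$-forms on
$P$ come from $S$, so $H^2(P,\Q)=g^*L_\Q\oplus\NS(P)_\Q$. The closure of the
universal twisted cubic induces a map $c\colon H^4(Z,\Z)\to H^2(P,\Z)$. We claim
that
\begin{equation}\label{eq:c}
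c(\alpha)-g^*\Psi(\alpha)\in\NS(P)_\Q.
\end{equation}
Indeed, let $W\subset P$ be a general complete intersection surface, of degree $n$
over $S$. The twisted cubics parameterized by $W$ sweep out a divisor in $Z'$ of
class $n\tau$ on the generic fiber. For $y\in L_\Q$, we get
\[
c(\alpha)\cdot g^*y\cdot[W]=n\,\alpha\cdot\Phi(y)=n\,\Psi(\alpha)\cdot y.
\]
Since $g^*y\cdot[W]$ is orthogonal to $\NS(P)$, this proves \eqref{eq:c}.

By \eqref{eq:c}, the class of $\Psi(\alpha)$ in $\Br(S)=L_\Q/L^\vee$ vanishes in
$\Br(P)$. By Amitsur's theorem, it is a multiple of $\beta$ in $\Br(\C(S))$. Thus
$L^\vee$ has index $1$ or $3$ in $L^+=L^\vee+T(Z)^\vee$, and $L^+$ has discriminant
$1/2$ or $1/18$. But $L^+$ contains $T(Z)^\vee$, whose discriminant is $1/18$.
Hence $L^+=T(Z)^\vee$, and $L^+/L^\vee$ has order~$3$ and is generated by $\beta$.
This means that $\beta=\beta_t$ with $t\neq0$, and that $T(Z)=\Gamma_t$.
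\end{proof}

\subsection{Specialization}\label{ss:spec}

Let $(C,0)$ be a smooth pointed curve and let $Z$ be a variety over $\C(C)$.
Choose a smooth variety $\cZ$, projective over $C$, whose generic fiber is
birational to $Z$ and whose fiber over $0$ has simple normal crossings. A
{\sf stratum} is an irreducible component of an intersection of components of
this fiber. Kontsevich and Tschinkel \cite[Section~3]{KT} prove that the element
\begin{equation}\label{eq:rho}
\rho(Z)=\sum_{W\ \text{stratum}}(-1)^{c_W-1}\,[W\times\A^{c_W-1}],
\qquad c_W=\operatorname{codim}_{\cZ}W,
\end{equation}
of the free abelian group on birational classes of complex varieties depends only
on the birational class of $Z$. If $Z$ is the generic fiber of a smooth projective
family over $C$, then $\rho(Z)$ is the class of the fiber over~$0$.

We need a local form of this result. Let $U$ be a variety over $C$ and let
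$u\in U$ be a point over $0$, not necessarily closed. Let $\cZ$ be a smooth
variety, projective over $U$, whose fiber over $0\in C$ has simple normal
crossings. Define $\rho_u(\cZ)$ by keeping in \eqref{eq:rho} only the strata whose
generic point maps to $u$.

\begin{lemm}\label{lem:local}
The element $\rho_u(\cZ)$ depends only on the birational class of $\cZ$ over $U$.
\end{lemm}

\begin{proof}
We follow the computation of \cite{KT}. By resolution of singularities and weak
factorization \cite{AKMW}, it is enough to consider the blowup of a smooth center
$Y$ that has normal crossings with the special fiber. (All intermediate varieties
in the factorization map to one of its two ends, hence to $U$.)

A stratum not contained in $Y$ is replaced by its strict transform, and its
contribution does not change. The image of any other new stratum is a component
$W$ of the intersection of $Y$ with a stratum. At the generic point of $W$, choose
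regular parameters $(z_i)_{i\in I\cup J}$ such that $Y=\{z_i=0,\ i\in I\}$ and the
special fiber is supported on $\{\prod_{j\in J}z_j=0\}$.

If $I\cap J=\varnothing$, no stratum has image $W$, before or after the blowup.
Otherwise, the new strata with image $W$ are indexed by the subsets
$J'\subset I\cap J$ with $J'\ne I$, and they contribute
\[
\sum_{J'}(-1)^{|J\smallsetminus I|+|J'|}\,[W\times\A^{c_W-1}].
\]
This is zero if $I\not\subset J$. If $I\subset J$, then $W$ was a stratum and this
is its former contribution. All these terms lie over the same point of $U$.
\end{proof}

A {\sf family of double planes} over $(C,0)$ will mean a smooth proper algebraic
space $\cS\to C$ whose fibers are K3 surfaces and whose generic fiber $S_\eta$ is a
double cover of $\P^2$. We do not require the special fiber $S_0$ to be a double
plane.

\begin{theo}\label{thm:comp}
Let $\cS\to C$ be a family of double planes. Let
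$\beta,\beta'\in H^2(\cS,{\bf G}_m)$ be classes with the same restriction to $S_0$.
If $Z$ and $Z'$ are models of $(S_\eta,\beta)$ and $(S_\eta,\beta')$, then
$\rho(Z)=\rho(Z')$.
\end{theo}

\begin{proof}
Choose a birational morphism $\cS^+\to\cS$ such that $\cS^+$ is normal and
projective over $C$ and the covering involution $\iota$ is regular on $\cS^+$. The
quotient $\cP=\cS^+/\iota$ is birational to $\P^2\times C$. We can compute $\rho(Z)$
and $\rho(Z')$ with varieties $\cZ$ and $\cZ'$ that map to $\cP$. Since $\rho(Z)$ is
the sum of the $\rho_y(\cZ)$ over the points $y\in\cP$ above $0$, it is enough to
prove $\rho_y(\cZ)=\rho_y(\cZ')$ for each of them.

The base change of $\cS^+$ to the henselization of $\cP$ at $y$ is a disjoint union
of henselian local schemes whose closed points map to $S_0$. The Brauer group of a
henselian local ring is that of its residue field, so $\beta-\beta'$ vanishes on
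this base change. Hence there is a connected \'etale neighborhood
$(U,u)\to(\cP,y)$, with trivial residue field extension, such that $\beta=\beta'$
on $\cS^+\times_\cP U$.

The two del Pezzo surfaces have the same invariant over $\C(U)$. By
Lemma~\ref{lem:dp}, the varieties $\cZ\times_\cP U$ and $\cZ'\times_\cP U$ are
birational over $U$. Their fibers over $u$ are the fibers of $\cZ$ and $\cZ'$ over
$y$, so Lemma~\ref{lem:local} gives
\[
\rho_y(\cZ)=\rho_u(\cZ\times_\cP U)=\rho_u(\cZ'\times_\cP U)=\rho_y(\cZ').
\qedhere
\]
\end{proof}

\section{Three families}\label{sec:fam}

In this section, we construct models for the three types of Brauer classes.

\subsection{GM fourfolds containing a Veronese surface}\label{ss:gm}

Let $U_2$ be the space of linear forms in two variables $x,y$ and set
$V_5=\Sym^2U_2\oplus U_2$. Consider the birational map
\[
\P(\Sym^2U_2\oplus\Sym^2U_2\oplus\C)\dashrightarrow\Gr(2,V_5),\qquad
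(a,b,z)\longmapsto\langle(a,zx),(b,zy)\rangle.
\]
Write $a=a_0x^2+a_1xy+a_2y^2$, and similarly for $b$. The Pl\"ucker coordinates are
$z^2$, the $za_j$, the $zb_j$, and
\[
q_0=a_0b_1-a_1b_0,\qquad q_1=a_0b_2-a_2b_0,\qquad q_2=a_1b_2-a_2b_1.
\]
Set $\phi=xb-ya\in\Sym^3U_2$ and fix a general linear form $\psi$ on $\Sym^3U_2$.
The skew form $z\psi(\phi)$ on $V_5$ has rank~$4$. It defines a smooth hyperplane
section $M\subset\Gr(2,V_5)$, which is the birational image of
$\P^5=\{\psi(\phi)=0\}$.

The equation $\phi=0$ defines the plane
\[
\Pi=\{(xw,yw,z)\mid w=ux+vy\}\subset\P^5,
\]
on which $(q_0,q_1,q_2)=(u^2,uv,v^2)$. Its image is a Veronese surface
$V\subset M$, and the tautological subbundle restricts to $\cO(-1)^{\oplus2}$ on
$V\simeq\P^2$.

Let $X$ be a general quadratic section of $M$ containing $V$. It is smooth, because
$V$ is cut out by quadrics and $\operatorname{codim}_MV>\dim V$. On $\P^5$, its
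equation is a quartic vanishing on $\Pi$, of the form
\[
f=q_1^2-q_0q_2+z\sum\ell_iq_i+z^2q,
\]
where the $\ell_i$ are linear and $q$ is quadratic.

The span of $V$ is defined by $z\phi=0$. On this span, the Pl\"ucker quadrics give
five of the six equations of $V$, and $f$ gives the sixth. The projection from the
span of $V$ is therefore a morphism
\[
\pi\colon Z=\Bl_VX\longrightarrow\P(\Ker\psi)=\P^2.
\]

\begin{theo}\label{thm:gm}
If $f$ is very general, $T(X)$ has rank~$21$ and discriminant~$18$, and $Z$ is a
model of a pair $(S,\beta_t)$ of type~$2$. As $f$ varies, the double planes $S$ are
dense in $\cM$.
\end{theo}

We prove the theorem after three lemmas. The linear term of $f$ along $\Pi$ is a
net of plane cubics $F_p(u,v,z)$, with $p\in\Ker\psi$. The exceptional divisor
$E\subset Z$ meets $\pi^{-1}(p)$ along the curve $E_p=\{F_p=0\}$.

\begin{lemm}\label{lem:net}
Up to a choice of coordinates, $(F_p)$ is a general net of plane cubics.
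\end{lemm}

\begin{proof}
The linear term of $q_1^2-q_0q_2$ along $\Pi$ is $\phi(v,-u)$. (By equivariance, it
is enough to check this at $w=x$, where both are equal to $a_2$.) The restriction of
the net to the line $z=0$ is thus the general net $\Ker\psi$ of binary cubics. By
adding to $f$ products of the coordinates of $z\phi$ with Pl\"ucker coordinates, we
can add to $F_p$ the product of $z$ with any conic depending linearly on $p$.
\end{proof}

If $r$ is a quadratic form on $\Ker\psi$, replacing $f$ by $f+z^2r(\phi)$ does not
change the net. The new fiber over $p$ depends only on $\mu=r(p)$. We denote it by
$D_{p,\mu}$.

\begin{lemm}\label{lem:fiber}
For generic $(p,\mu)$, the surface $D_{p,\mu}$ is a sextic del Pezzo surface with a
$0$-cycle of degree~$3$. Its cubic algebra comes from an irreducible triple cover of
$\P^2$. For fixed general $p$, its quadratic algebra defines a double cover of the
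$\mu$-line which is isomorphic to $E_p$ and is branched at $\mu=\infty$.
\end{lemm}

\begin{proof}
The condition $\phi=sp$ defines a space $\P^3\supset\Pi$ with coordinates
$(u,v,s,z)$, on which $f=sG$ for a cubic form $G$. The cubic scroll
$\{z=q_0=q_1=q_2=0\}\subset\P^5$ is disjoint from $\Pi$, so it is a triple cover of
$\P^2$. It meets our $\P^3$ in three noncollinear points of the plane $z=0$. Choose
coordinates $x_1,x_2,x_3$ on this plane such that these are the coordinate points and
$s=x_1+x_2+x_3$. The $q_i$ then restrict to a basis of
$\langle x_1x_2,x_1x_3,x_2x_3\rangle$.

Since $f$ is singular at the three points, so is $G$. If we set $z=1$, the polynomial
$G$ has thus degree at most~$1$ in each $x_i$. The coefficient $d$ of $x_1x_2x_3$ is
nonzero, because $F_p(u,v,0)\ne0$. The Pl\"ucker coordinates span the same space as
the monomials $1,x_i,x_ix_j$ (for $i\neq j$). Hence $D_{p,\mu}$ is the divisor
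\[
\{G+\mu s=0\}\subset\P^1\times\P^1\times\P^1
\]
of degree $(1,1,1)$. It is smooth, as a general fiber of a morphism from a smooth
fourfold, so it is a sextic del Pezzo surface. Its classes of conics correspond to the
three points of the scroll, and the plane cubic $E_p$ gives a $0$-cycle of degree~$3$.

The choice between $\tau$ and $\tau'$ is the choice of one of the two points blown up
by the projection $D_{p,\mu}\to\P^1\times\P^1$ that forgets $x_3$. If we write
$G=Ax_3+B$, these points are given by
\[
A+\mu=0,\qquad B=A\,(x_1+x_2).
\]
The second equation is that of $E_p=\{G=s=0\}$, so the double cover is
$-A\colon E_p\to\P^1$. At each of the three points at infinity of $E_p$, one $x_i$ is
finite and the other two have simple poles. If $x_3$ is finite, $A=dx_1x_2+\cdots$ has
a double pole. Otherwise, $A=-B/x_3$ is finite. This proves the last assertion.
\end{proof}

The quadratic algebra of $D_{p,\mu}$ is thus obtained by adjoining a square root of a
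squarefree polynomial $\Delta(p,\mu)$ of degree~$3$ in $\mu$. If $p$ has weight~$1$ and
$\mu$ has weight~$2$, it is homogeneous of some even degree $e\ge6$.

\begin{lemm}\label{lem:six}
One has $e=6$.
\end{lemm}

\begin{proof}
For general $r$, the curve $\Delta(p,r(p))=0$ is reduced. We may therefore assume that
the double cover of $\P^2$ attached to $\pi$ is branched along a reduced curve of
degree $e$. Let $\ell\subset\P^2$ be a general line, let $\tilde\ell$ be its double
cover, and set $Y=\pi^{-1}(\ell)$. This is a smooth rationally connected threefold.

The image of $Y$ in $X$ is a hyperplane section containing $V$. It has nodes at the
nine base points of the general pencil of cubics $(E_p)_{p\in\ell}$, and $Y$ is a small
resolution. A smooth GM threefold has Euler characteristic $-16$, so
$\chi(Y)=-16+2\cdot9=2$.

All the cubics in the pencil are integral and $E$ is $\pi$-ample. Every component of a
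fiber of $Y\to\ell$ must then contain the cubic $E_p$. Since $E_p$ is a reduced Cartier
divisor in the fiber, the fiber is smooth at its generic point. All fibers are
therefore irreducible. The two algebras of the generic fiber are fields, so its Picard
rank is~$1$. It follows that $b_2(Y)=2$ and $b_3(Y)=4$.

The computation \eqref{eq:cyl}, with $H^1(\tilde\ell,\Q)$ in place of $T(S)_\Q$, gives
an injection $H^1(\tilde\ell,\Q)\to H^3(Y,\Q)$. The genus of $\tilde\ell$ is thus at
most~$2$, and $e\le6$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:gm}}]
By Lemma~\ref{lem:six}, we may assume that $\Delta$ is monic in $\mu$. Consider the
irreducible family of surfaces
\[
S_{f,r,\varepsilon}=\{\nu^2=\Delta(p,\mu),\ r(p)=\varepsilon\mu\}\subset\P(1,1,1,2,3).
\]
For $\varepsilon\ne0$, this is the double plane attached to the equation
$f+z^2r(\phi)/\varepsilon$.

For $\varepsilon=0$ and general $r$, the surface has a node at the point where $p=0$.
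Its blowup is a Weierstrass fibration over the conic $\{r=0\}$, with discriminant of
degree~$24$. By Lemma~\ref{lem:fiber}, it has the same $j$-function as the family of
cubics $E_p$ over this conic. By Lemma~\ref{lem:net}, the latter is a general K3 surface
of bidegree $(2,3)$ in $\P^1\times\P^2$, and has $24$ nodal fibers. The Weierstrass
fibration has therefore reduced discriminant, and it is the Jacobian of this K3 surface.

It follows that a general $S_{f,r,\varepsilon}$ is a K3 surface of degree~$2$ with at
most rational double points. K3 surfaces of bidegree $(2,3)$ have $18$ moduli, and so do
their Jacobians. The periods of the surfaces $S_{f,r,0}$ are thus dense in the divisor
where the polarization has base points. For $\varepsilon\ne0$, the polarization has no
base points. Since the family is irreducible, its period map is dominant.

For very general $f$, Proposition~\ref{prop:lattice}(a) now shows that $T(X)=T(Z)$ has
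rank~$21$. The exact sequence
\[
0\to\cO_{\P^2}(-3)\to\cO_{\P^2}^{\oplus3}\to N_{V/X}^\vee\otimes\cO_{\P^2}(2)\to0
\]
gives $[V]^2=7$. Moreover, $[V]\cdot e_1=1$ and $[V]\cdot e_2=2$. The lattice spanned by
$e_1$, $e_2$, and $[V]$ has discriminant~$18$, and it is primitive by \ref{P2}. We
conclude by Proposition~\ref{prop:lattice}(b) and Lemma~\ref{lem:types}.
\end{proof}

\subsection{Quadrics}\label{ss:quadric}

Let $\mathsf G\subset\P^{13}$ be the adjoint variety of the group $G_2$. The lines on
$\mathsf G$ are parameterized by a smooth quadric $Q^5$, and those through a given point
form a line in $Q^5$. Linear forms on $\P^{13}$ are the sections of a globally generated
bundle $\cN$ of rank~$2$ on $Q^5$, with $c_1(\cN)=3h$ and $c_2(\cN)=3h^2$, where $h$ is
the hyperplane class \cite{Ot}.

Let $Q^4\subset Q^5$ be a smooth hyperplane section and let $(H_p)_{p\in\P^2}$ be a
general net of hyperplanes in $\P^{13}$. Set
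\[
Z=\{(\ell,p)\in Q^4\times\P^2\mid\ell\subset H_p\}.
\]

\begin{prop}\label{prop:quadric}
The fourfold $Z$ is birational to $Q^4$. If the net is very general, $Z$ is a model of a
pair $(S,\beta_t)$ of type~$1$. As the net varies, the double planes $S$ are dense in
$\cM$.
\end{prop}

\begin{proof}
The variety $Z$ is the blowup of $Q^4$ along the smooth surface where
$\cO^{\oplus3}\to\cN|_{Q^4}$ drops rank. This surface parameterizes the lines $\ell$ that
meet the base locus $S'\subset\mathsf G$ of the net. A general point of $\mathsf G$ lies
on exactly one line $\ell\in Q^4$, so this surface is birational to $S'$. By \cite{Mu},
$S'$ is a general K3 surface of degree~$18$. Thus $T(Z)\simeq T(S')$ has $19$ moduli, and
it has rank~$21$ and discriminant~$18$ when the net is very general.

If $\mathsf G\cap H_p$ is smooth, its variety of lines $\mathsf F_p\subset Q^5$ is a flag
threefold in $\P^2\times\P^2$ \cite[Proposition~1.6]{KR}, with anticanonical class $2h$.
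The fiber $\mathsf F_p\cap Q^4$ of $Z\to\P^2$ over a general point is therefore a sextic
del Pezzo surface, and $\tau,\tau'$ come from the two projections of $\mathsf F_p$. A
plane in $Q^4$ gives a $0$-cycle of degree~$3$ on the generic fiber.

The two projections define a $G_2$-equivariant \'etale double cover of the complement of
the dual variety $\mathsf G^\vee$, which is an irreducible sextic hypersurface. Let us
check that this cover is connected. The stabilizer of a general $p$ contains a maximal
torus and an element that inverts it. This torus acts on $\mathsf F_p$ with finite kernel,
because the weight spaces of a nontrivial one-parameter subgroup in the $7$-dimensional
representation have dimension at most~$3$. Its image is thus a maximal torus of
$\mathrm{PGL}_3$. Since $-1$ is not in the Weyl group of $\mathrm{PGL}_3$, the inverting
element exchanges the two projections. As $G_2$ is connected, so is the cover.

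The double plane $S$ is therefore branched along $\P^2\cap\mathsf G^\vee$. It is a K3
surface by \cite[Theorem~1.2]{KR}. We conclude by Proposition~\ref{prop:lattice} and
Lemma~\ref{lem:types}. The density follows from the isometry $T(S)_\Q\simeq T(S')_\Q$.
\end{proof}

\subsection{Cubic fourfolds}\label{ss:cubic}

A general cubic fourfold of discriminant~$18$ contains an elliptic ruled surface whose
blowup is a model of a pair $(S,\beta)$, where $S$ is branched along a smooth sextic
\cite[Theorems~2 and~6, Sections~5 and~6]{AHTV}. This blowup does not change the
transcendental lattice. By Proposition~\ref{prop:lattice} and Lemma~\ref{lem:types}, the
pair is of type~$0$ when the cubic is very general, and the double planes $S$ are dense in
$\cM$.

\subsection{Summary}

Let $\cS\to C$ be a family of double planes. Identify with $L$ the orthogonal complement in
$H^2(S_0,\Z)$ of the limit of the polarization. A {\sf base change} will mean the
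replacement of $(C,0)$ by another smooth pointed curve that dominates it. After a base
change, every $t\in L/3L$ extends to a class in $H^2(\cS,\mu_3)$, hence defines a class
$\beta_t\in H^2(\cS,{\bf G}_m)$.

\begin{prop}\label{prop:models}
There is a dense open subset $\cM^\circ\subset\cM$ with the following property. Let
$\cS\to C$ be a family of double planes whose very general fiber is in $\cM^\circ$ and has
Picard rank~$1$, and let $t\in L/3L$ be nonzero. After a base change, $(S_\eta,\beta_t)$ has
a model which is birational to
\begin{itemize}
\item a smooth cubic fourfold $Y_\eta$ if $t$ is of type~$0$,
\item $\P^4$ if $t$ is of type~$1$,
\item a smooth GM fourfold $Y_\eta$ if $t$ is of type~$2$.
\end{itemize}
In the first and last cases, $T(Y_c)$ is Hodge isometric to $\Gamma_t\subset T(S_c)$ for very
general $c\in C$.
\end{prop}

\begin{proof}
Let $B_i$ be an irreducible parameter space for the family of type~$i$. The Brauer class is
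unramified on a very general double plane of the family, hence on the geometric generic one.
After replacing $B_i$ by an \'etale cover of an open subset, this class is therefore induced
by a class with coefficients in $\mu_3$ on the family of double planes. We obtain a morphism
$B_i\to\cM_i$. It is dominant, because $\cM_i$ is irreducible and $B_i$ dominates $\cM$.

Choose $\cM^\circ$ such that its preimage in each $\cM_i$ is contained in the image of $B_i$.
After a base change, the generic point of $C$ lifts to $B_i$, and this gives the model. For
very general $c$, the lattice $T(Y_c)$ has rank~$21$ by Proposition~\ref{prop:lattice}(a). It
is thus a parallel transport of the transcendental lattice of a very general member, and
Proposition~\ref{prop:lattice}(b) applies.
\end{proof}

\section{Rationality}\label{sec:proof}

In this section, $X$ is an arbitrary smooth GM fourfold of discriminant~$18$, with lattice $N$
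and class $\sigma$ as in Section~\ref{ss:periods}. Let $\Lambda$ be $H^4(X,\Z)_{00}$ with the
opposite form, so that $\sigma^2=-18$. The $3$-part of the discriminant group of
$\Gamma=\sigma^\perp\subset\Lambda$ is $\Z/9$. Hence $\Gamma$ has a unique even overlattice of
index~$3$, which is isometric to $L$. We write
\[
\Gamma=\Gamma_t\subset L,
\]
where $t$ is of type~$2$, and we give $L$ the Hodge structure induced by that of $\Gamma$. Two
elements of $L/3L$ will be called {\sf equivalent} if they differ by the reduction of a Hodge
class.

\subsection{Changing the type}

Using \ref{P1}, choose a smooth family $\cX\to C$ of GM fourfolds with $X_0=X$, along which $N$
remains of Hodge type, and which passes through a fourfold whose period is very general among
those of discriminant~$18$. We take this to mean that every K3 surface of degree~$2$ whose
primitive cohomology is rationally Hodge isometric to $\Gamma$ at that point is in $\cM^\circ$
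and has Picard rank~$1$. This excludes only countably many proper closed subsets.

The lattices $L$ form a variation of Hodge structures on $C$. After a base change, it is the
primitive cohomology of a family of double planes $\cS\to C$. Away from $0$, this follows from
the Torelli theorem and the surjectivity of the period map. The monodromy at $0$ is trivial, so
the family has a smooth filling by the theorem of Kulikov, Persson, and Pinkham (see
\cite[Chapter~6]{Hu}).

For each $t'\in L/3L$, let $Z_{t'}$ be the model of $(S_\eta,\beta_{t'})$ given by
Proposition~\ref{prop:models}, or a rational model if $t'=0$. Only finitely many base changes
are needed below, and we apply $\rho$ after making all of them.

\begin{prop}\label{prop:move}
If $t'$ is equivalent to $t$, then $\rho(Z_{t'})=[X]$.
\end{prop}

\begin{proof}
Let $Y_\eta$ be the GM fourfold birational to $Z_t$. For very general $c$, the lattices $T(Y_c)$
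and $T(X_c)$ are Hodge isometric, so $Y_c$ and $X_c$ are birational by Lemma~\ref{lem:torelli}.
The graphs of these birational maps lie in countably many components of a relative Hilbert
scheme, one of which must dominate $C$. Thus $Y_\eta$ and $X_\eta$ are birational after a base
change, and $\rho(Z_t)=\rho(X_\eta)=[X]$.

Since $t-t'$ is the reduction of a divisor class on $S_0$, the classes $\beta_t$ and $\beta_{t'}$
agree on $S_0$. We conclude by Theorem~\ref{thm:comp}.
\end{proof}

\begin{prop}\label{prop:rat}
The fourfold $X$ is rational if $t$ is equivalent to a class $t'$ that satisfies one of the
following conditions:
\begin{aenumerate}
\item $t'=0$;
\item $t'$ is of type~$1$;
\item $t'$ is of type~$0$ and $\delta\cdot t'\ne0$ for some Hodge class $\delta\in L$.
\end{aenumerate}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:move}, we need to prove $\rho(Z_{t'})=[\P^4]$. In cases (a) and (b), the
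fourfold $Z_{t'}$ is rational.

In case (c), lift $t'$ to an isotropic vector of $L\otimes\Z_3$ and complete it to a hyperbolic
pair $(t',u)$, with orthogonal complement $L_1$. The lattice $\Gamma_{t'}$ has a second even
overlattice $L'$ of index~$3$, which is again isometric to $L$. Over $\Z_3$, we have
\[
L=L_1\oplus\langle t',u\rangle,\qquad
\Gamma_{t'}=L_1\oplus\langle t',3u\rangle,\qquad
L'=L_1\oplus\langle\tfrac13t',3u\rangle.
\]
Thus $\Gamma_{t'}$ is the sublattice of $L'$ defined by the class $t''=3u\in L'/3L'$, which is of
type~$0$. The Hodge class $3\delta\in L'$ is congruent to $(\delta\cdot t')\,t''$ modulo $3L'$.
Hence $t''$ is the reduction of a Hodge class.

After a base change, the variation $L'$ defines a second family of double planes $\cS'\to C$, and
$\beta_{t''}$ vanishes on its special fiber. Let $Z'$ be the model of $(S'_\eta,\beta_{t''})$ given
by Proposition~\ref{prop:models}. By Theorem~\ref{thm:comp}, we have $\rho(Z')=[\P^4]$.

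Finally, $Z_{t'}$ and $Z'$ are birational to cubic fourfolds whose very general fibers over $C$ have
Hodge isometric transcendental lattices. By Lemma~\ref{lem:torelli} and the argument of
Proposition~\ref{prop:move}, they are birational after a base change. Therefore
$\rho(Z_{t'})=[\P^4]$.
\end{proof}

\begin{prop}\label{prop:cubic}
Assume that $T(X)$ has no primitive embedding in the K3 lattice and that $t$ is equivalent to a class
$t'$ with $t'^2=0$. Then $X$ is birational to a smooth cubic fourfold.
\end{prop}

\begin{proof}
We have $T(X)=T(S_0)\cap\Gamma_t=T(S_0)\cap\Gamma_{t'}$. In particular, $t'\ne0$, since otherwise
$T(X)=T(S_0)$. The model $Z_{t'}$ is thus birational to a cubic fourfold $Y_\eta$. Its period map
extends over $0$, and the transcendental lattice of the limit is $T(X)$.

The periods of smooth cubic fourfolds are exactly those outside the divisors of discriminants $2$ and
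$6$ \cite{La,Lo}. On these two divisors, the transcendental lattice has a primitive embedding in the
K3 lattice \cite[Proposition~5.1.4]{H2}. The limit is therefore the period of a smooth cubic fourfold
$Y_0$. After a base change, $Y_\eta$ extends to a smooth family with special fiber $Y_0$, and
$[X]=\rho(Z_{t'})=[Y_0]$.
\end{proof}

\subsection{Proofs of the main theorems}

It remains to translate the hypotheses of Theorem~\ref{thm:num}. We tensor all lattices, including
the lattices of Hodge classes, with $\Z_3$. This does not change their reductions modulo~$3$.

Lift $t$ to $L$ and set $L_0=t^\perp$. This lattice is unimodular, so there are orthogonal
decompositions
\[
L=L_0\oplus\Z_3\,t,\qquad\Gamma=L_0\oplus\Z_3\cdot3t,\qquad\Lambda=L_0\oplus P,
\]
where $P$ is unimodular of rank~$2$ and contains the orthogonal primitive vectors $\sigma$ and $3t$.
In the plane $P/3P$, the line spanned by $\sigma$ is isotropic, hence equal to its orthogonal
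complement.

\begin{lemm}\label{lem:hodge}
Let $a\in\Lambda$ be a Hodge class and let $m$ be its component in $L_0$.
\begin{aenumerate}
\item If $a\cdot\sigma\not\equiv0\pmod3$, then $t$ is equivalent to $0$.
\item If $a\cdot\sigma\equiv0\pmod3$, then $a^2\equiv m^2\pmod3$ and there is a Hodge class
$\delta=m+\lambda t\in L$. Moreover, $\lambda$ is a unit if and only if
$a\cdot\sigma\not\equiv0\pmod9$.
\end{aenumerate}
\end{lemm}

\begin{proof}
Consider the Hodge class $\delta=a-\frac{a\cdot\sigma}{\sigma^2}\,\sigma=m+\lambda t$, where
$\lambda\in\Q_3$.

(a) The vector $9\delta$ belongs to $\Gamma$ and is congruent to $\pm\sigma$ modulo $3\Lambda$. Hence
$3\lambda$ is a unit, and the Hodge class $3\delta\in L$ is congruent to $\pm t$ modulo $3L$.

(b) The component $a-m\in P$ is a multiple of $\sigma$ modulo $3P$. This gives $a^2\equiv m^2$ and
$3\lambda t^2=a\cdot3t\equiv0\pmod3$, so $\lambda\in\Z_3$. The equality
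$m^2+\lambda^2t^2=a^2-(a\cdot\sigma)^2/\sigma^2$ proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:num}}]
(a) If $a\cdot\sigma\not\equiv0\pmod3$, we apply Lemma~\ref{lem:hodge}(a) and
Proposition~\ref{prop:rat}(a). Otherwise, Lemma~\ref{lem:hodge}(b) gives a Hodge class
$\delta=m+\lambda t$ with $m^2\not\equiv0$. Working modulo~$3$, where $t^2=2$, we choose $t'$ as follows:
\[
\begin{array}{c|c|l|c}
\lambda&m^2&t'&t'^2\\\hline
\pm1&1&t-\lambda\delta=-\lambda m&1\\
\pm1&2&t+\lambda\delta=-t+\lambda m&1\\
0&2&t+\delta=t+m&1\\
0&1&t+\delta=t+m&0
\end{array}
\]
In the first three cases, Proposition~\ref{prop:rat}(b) applies. In the last case, we have
$\delta\cdot t'=1$ and Proposition~\ref{prop:rat}(c) applies.

(b) By Lemma~\ref{lem:k3}, $T(X)$ has no primitive embedding in the K3 lattice. The intersection form
vanishes modulo~$3$ on the Hodge classes of $\Lambda$, so $a\cdot\sigma\equiv0\pmod3$.
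Lemma~\ref{lem:hodge}(b) gives a Hodge class $\delta=m+\lambda t$ with $m^2\equiv0$ and
$\lambda\equiv\pm1$. The class $t'=t-\lambda\delta=-\lambda m$ of $L/3L$ has square $0$, and we apply
Proposition~\ref{prop:cubic}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Combine Lemma~\ref{lem:k3} with Theorem~\ref{thm:num}(a).
\end{proof}

\begin{coro}\label{cor:dense}
Each case of Theorem~\textup{\ref{thm:num}} holds at the very general points of infinitely many loci of
codimension~$2$ in the moduli space of GM fourfolds. In each case, the union of these loci is dense in
the locus of discriminant~$18$ for the Euclidean topology. In case \textup{(a)}, all their members are
rational. In case \textup{(b)}, their very general members have no associated K3 surface.
\end{coro}

\begin{proof}
For (a), choose an integral class $a$ with $a^2\not\equiv0\pmod3$. For (b), choose an integral class $a$
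congruent to $m+3u$ modulo $9\Lambda$, where $m\in L_0$ is nonzero and isotropic modulo~$3$, and $u\in P$
satisfies $u\cdot\sigma=1$. The lattice spanned by $a$ and $\sigma$ is then saturated at $3$, its form
vanishes modulo~$3$, and $a\cdot\sigma\equiv3\pmod9$.

These properties depend only on $a$ modulo~$9$. The lines spanned by the projections to $\Gamma_{\bf R}$
of the vectors in a given congruence class are dense in $\P(\Gamma_{\bf R})$. The hyperplane sections
where one of these vectors is a Hodge class are therefore dense in the period domain of $\Gamma$. We
conclude by \ref{P1}, Theorem~\ref{thm:num}, and Lemma~\ref{lem:k3}.
\end{proof}

\end{document}
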